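\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\Si}{\varSigma}
\newcommand{\F}{\bm F}
\newcommand{\z}{\bm z}
\newcommand{\y}{\bm y}
\newcommand{\X}{\bm\chi}
\newcommand{\J}{\bm j}
\newcommand{\he}{\bm{\mathsf h}_{\rm e}}
\newcommand{\pme}{\psi_{\textsc{me}}}
\newcommand{\pth}{\psi_{\textsc{th}}}
\newcommand{\et}{e_{\textsc{th}}}
\newcommand{\fm}{\bm f_{\textsc{mag}}}
\newcommand{\cv}{c_{\rm v}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}

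\begin{document}

\title[Magneto-elastic materials with thermal expansion and without viscosity]
{Magneto-elastic materials under diffusion at large strains with thermal expansion and without viscosity: existence, energy conservation and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-strain model of Roub\'\i\v cek and Tomassetti for an elastic magnet with inertia, diffusion and heat conduction is studied in two and three dimensions. The material is nonlocal nonsimple and has no mechanical viscosity. Weak solutions were known to exist when the stress does not depend on temperature. This restriction is removed, for finite-energy data and with no further regularization, so that thermal expansion and thermally driven martensitic transformation are covered. The heat-transfer equation, written in terms of potential temperature, holds as an equality without defect measures. For smooth constitutive functions and bounded ambient temperature and chemical potential, the temperature becomes continuous instantly and the total energy balance is exact. If, in addition, the initial temperature is continuous and the initial magnetization and concentration are moderately regular, the weak solution is unique. No smallness of the data or of the time horizon is required.
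\end{abstract}

\maketitle

\section{Introduction}

Hydrogenated ferromagnets and magnetic gels combine large strains with magnetic, diffusive and thermal effects. A model of this interplay was devised by Roub\'\i\v cek and Tomassetti \cite{RT}. It includes inertia but no mechanical viscosity. A nonlocal quadratic energy controls the deformation in $H^{2+\gamma}$ with $\gamma>d/2-1$, which keeps the determinant of the deformation gradient $\F$ away from zero by an argument of Healey and Kr\"omer \cite{HK}. The main result \cite[Theorem~2]{RT} is the existence of weak solutions for free energies $\psi$ such that
\begin{equation}\label{old}
\partial^2_{\F\theta}\psi=0,
\end{equation}
where $\theta$ is the temperature. This excludes thermal expansion and the martensite/austenite transformation. The reason for \eqref{old} is that the adiabatic heat source $\theta\,\partial^2_{\F\theta}\psi{:}\dot\F$ contains the strain rate, which is only a distribution. The remedies proposed in \cite{RT} are viscosity or an extra phase variable. Even under \eqref{old}, the energy balance is left formal there, and uniqueness is anticipated only for small data, if at all.

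We prove the following for the same model, in the whole range $d/2-1<\gamma<1$.
\begin{itemize}
\item Weak solutions exist without \eqref{old} for all initial data of finite energy. The thermal stress may grow linearly in $\theta$ (Theorem~\ref{T1}).
\item For smooth constitutive functions and bounded ambient temperature and chemical potential, these solutions have continuous temperature for $t>0$ and obey the total energy balance exactly (Theorem~\ref{T2}(i),(ii)).
\item For a class of arbitrarily large initial data, the solution is unique among all weak solutions in the sense of Definition~\ref{D}. The mechanical initial data need only have finite energy (Theorem~\ref{T2}(iii)).
\end{itemize}
To our knowledge, the last two assertions are new even under \eqref{old}.

The large-strain theories with thermomechanical coupling closest to ours rely on Kelvin--Voigt viscosity; see Mielke and Roub\'\i\v cek \cite{MR} for the quasistatic case and Almi, Badal, Friedrich and Schwarzacher \cite{ABFS} for the case with inertia. Without viscosity, large-data well-posedness is known in one dimension, cf.\ \cite{SZ,Wi}. For three-dimensional small-strain thermoelasticity without strain gradients, Cie\'slak, Muha and Trifunovi\'c \cite{CMT} use the entropy balance to construct global solutions and prove weak-strong uniqueness. Their solutions satisfy an energy inequality and may carry defect measures both in the temperature and in the entropy production.

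Our analysis rests on three points. First, we use as unknown the thermal energy $w$ that a material point would have after being returned isentropically to the undeformed state. This is the analogue of potential temperature and potential enthalpy in geophysics, cf.\ \cite{McD}. The equation for $w$ contains $\nabla\F$ instead of $\dot\F$, and $\gamma>d/2-1$ gives $\nabla\F\in L^\infty(0,T;L^p)$ with $p>d$, which makes the new terms subcritical. The price is a term quadratic in $\nabla w$. We treat it by the truncation methods for $L^1$ data from \cite{BM,BG,La,Po}.

Second, the heat produced by diffusion obeys a Morrey estimate, as Joule heat does in the thermistor problem \cite{LY,YL}. This leads to continuity of $w$. Continuity in turn allows a weighted estimate for the difference of two solutions, a device modelled on the uniqueness theory for harmonic maps \cite{JK}.

Third, the momentum equation has spatial order greater than four, so that $\F$ has more than half a time derivative in $L^2$. This takes the place of viscosity in the proofs of energy conservation and uniqueness.

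As in the dynamical part of \cite{RT}, we disregard the demagnetizing field and self-contact; for viscous models with these effects see \cite{BNSS} and \cite{CGK}, respectively. We do not prove uniqueness for every initial datum of finite energy, but we show that solutions cannot branch at a positive time.

Section~\ref{S2} presents the system and the change of variable. Section~\ref{S3} deals with existence, and Section~\ref{S4} with regularity, energy conservation and uniqueness.

Throughout, $\Om\subset\R^d$ with $d\in\{2,3\}$ is a bounded smooth domain with boundary $\Ga$ and outer normal $\bm n$. We put $I=[0,T]$, $Q=I\times\Om$ and $\Si=I\times\Ga$. We write $\|\cdot\|_a$ for the norm of $L^a(\Om)$ and $L^a(X)$ for a Bochner space on the time interval under consideration. Target spaces and integration measures are omitted. Finally, $T_Nv=\min(v,N)$, and $c,C$ are positive constants which may change from line to line.

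\section{The PDE system in the Lagrangian formulation}\label{S2}

\subsection*{The free energy}
The unknowns are the deformation $\X$, with $\F=\nabla\X$, the magnetization $\bm m$, the concentration $\zeta$, the chemical potential $\mu$ and the temperature $\theta$. We abbreviate $\z=(\bm m,\zeta)$ and $\y=(\F,\z)$. Following \cite{RT}, the free energy is
\begin{gather*}
\int_\Om\Big(\psi(\F,\z,\theta)+\frac{\kappa_1}2|\nabla\bm m|^2+\frac{\kappa_2}2|\nabla\zeta|^2\Big)+\mathscr H(\nabla^2\X),\\
\mathscr H(\mathbb G)=\frac14\int_\Om\int_\Om\mathscr K(x{-}x')\big[\mathbb G(x){-}\mathbb G(x')\big],
\end{gather*}
where $\mathscr K(x)[\,\cdot\,]$ is a nonnegative quadratic form. We write
\[
\psi(\F,\z,\theta)=\pme(\F,\z)+\pth(\F,\z,\theta),\qquad\pth(\F,\z,0)=0.
\]
The entropy, the thermal energy, the heat capacity and (up to its sign) the Gr\"uneisen tensor are
\[
s=-\partial_\theta\psi,\qquad\et=\pth+\theta s,\qquad\cv=\theta\,\partial_\theta s,\qquad\bm G=\partial^2_{\F\theta}\psi/\cv .
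\]
Thus \eqref{old} means $\bm G=0$.

\subsection*{The system}
Given an external magnetic field $\he$, we set
\begin{gather*}
\bm S=\partial_{\F}\psi-(\he{\circ}\X)\otimes\bm m,\qquad
\fm=((\operatorname{grad}\he){\circ}\X)^\top\F\bm m,\\
\bm\pi=(\bm\pi_1,\pi_2)=\big(\partial_{\bm m}\psi-\F^\top\he{\circ}\X,\ \partial_\zeta\psi\big),\qquad
r=\tau_1|\dot{\bm m}|^2+\tau_2\dot\zeta^2+\bm M\nabla\mu{\cdot}\nabla\mu .
\end{gather*}
The equations on $Q$ are
\begin{subequations}\label{sys}
\begin{align}
&\varrho\ddot\X-\dv\big(\bm S-\dv\mathscr H'(\nabla^2\X)\big)=\bm f+\fm,\label{sys-a}\\
&\tau_1\dot{\bm m}-\kappa_1\Delta\bm m+\bm\pi_1=0,\label{sys-b}\\
&\dot\zeta=\dv(\bm M\nabla\mu),\qquad\tau_2\dot\zeta-\kappa_2\Delta\zeta+\pi_2=\mu,\label{sys-c}\\
&\partial_t\et-\dv(\bm K\nabla\theta)=r+\partial_{\F}\pth{:}\dot\F+\partial_{\z}\pth{\cdot}\dot\z.\label{sys-d}
\end{align}
\end{subequations}
Here $\varrho,\tau_1,\tau_2,\kappa_1,\kappa_2$ are positive constants, and $\bm M,\bm K$ depend on $(\F,\z,\theta)$. Equation \eqref{sys-a} carries the natural boundary conditions with a traction $\bm g$, encoded in \eqref{mom} below. The other boundary and initial conditions are
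\begin{gather}
\partial_{\bm n}\z=0,\qquad\bm M\nabla\mu{\cdot}\bm n=M_\Ga(\mu_{\rm e}-\mu),\qquad\bm K\nabla\theta{\cdot}\bm n=K_\Ga(\theta_{\rm e}-\theta),\label{BC}\\
(\X,\dot\X,\z,\theta)|_{t=0}=(\X_0,\bm v_0,\z_0,\theta_0),\label{IC}
\end{gather}
with constants $M_\Ga,K_\Ga\ge0$. The total energy and the external power are
\begin{align*}
\mathcal E&=\int_\Om\Big(\frac\varrho2|\dot\X|^2+\pme+\et+\frac{\kappa_1}2|\nabla\bm m|^2+\frac{\kappa_2}2|\nabla\zeta|^2-(\he{\circ}\X){\cdot}\F\bm m\Big)+\mathscr H(\nabla^2\X)-\int_\Ga\bm g{\cdot}\X,\\
\mathcal P&=\int_\Om\big(\bm f{\cdot}\dot\X-((\partial_t\he){\circ}\X){\cdot}\F\bm m\big)
+\int_\Ga\big(M_\Ga(\mu_{\rm e}{-}\mu)\mu+K_\Ga(\theta_{\rm e}{-}\theta)-\dot{\bm g}{\cdot}\X\big).
\end{align*}
We denote by $\mathcal E_0$ the energy of the initial data.

\subsection*{Assumptions}
Let $\epsilon>0$ and $d/2-1<\gamma<1$. The kernel $\mathscr K$ is measurable, $\mathscr K(x)[\mathbb G]\le C|x|^{-d-2\gamma}|\mathbb G|^2$ for all $x$, and $\mathscr K(x)[\mathbb G]\ge\epsilon|x|^{-d-2\gamma}|\mathbb G|^2$ for $|x|\le\epsilon$. Let $\mathfrak a$ be the symmetric bilinear form with $\mathfrak a(\bm v,\bm v)=2\mathscr H(\nabla^2\bm v)$. Of the kernel we use only the consequence that
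\begin{subequations}\label{ass}
\begin{equation}
\|\bm v\|_V^2:=\mathfrak a(\bm v,\bm v)+\|\bm v\|_2^2\ \text{ defines an equivalent norm on }V:=H^{2+\gamma}(\Om;\R^d).
\end{equation}
With $\mathcal D={\rm GL}^+(d)\times\R^{d+1}\times[0,\infty)$, we assume
\begin{align}
&\pme\in C^1,\quad\pme\ge\epsilon\big(|\F|^{2+\epsilon}+|\bm m|^{2+\epsilon}+\zeta^2+(\det\F)^{-q}\big)-C,\quad q>\frac{2d}{2\gamma{+}2{-}d},\label{coer}\\
&\pth\in C(\mathcal D)\text{ is }C^2\text{ for }\theta>0,\quad\cv,\bm G\in C^1(\mathcal D),\quad\cv\ge\epsilon,\quad\bm M,\bm K\in C(\mathcal D;\R^{d\times d}_{\rm sym}).
\end{align}
For $\F$ in any compact subset of ${\rm GL}^+(d)$, with constants depending on that subset, we require
\begin{align}
&c\,\mathbb I\le\bm M,\bm K\le C\,\mathbb I,\qquad|\partial_{\z}\pme|\le C(1+|\z|^3),\qquad|\partial_{\F}\pme|\le C(1+|\z|^4),\\
&\cv+|\partial_{\z}\pth|+(1{+}\theta)|\partial^2_{\z\theta}\pth|\le C,\\
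&|\bm G|+(1{+}\theta)|\partial_{\z}\bm G|+(1{+}\theta)^{1+\epsilon}|\partial_\theta\bm G|\le C.\label{assG}
\end{align}
The data satisfy
\begin{align}
&\bm f\in L^1(L^2),\quad\bm g\in W^{1,1}(I;L^1(\Ga)),\quad\he\in C^1_{\rm b}(I{\times}\R^d),\quad\mu_{\rm e}\in L^2(\Si),\quad0\le\theta_{\rm e}\in L^1(\Si),\\
&\X_0\in V,\quad\min\det\nabla\X_0>0,\quad\bm v_0\in L^2(\Om),\quad\z_0\in H^1(\Om),\quad0\le\theta_0\in L^1(\Om).
\end{align}
\end{subequations}
These assumptions persist when $\epsilon$ is decreased. They imply $\et=\int_0^\theta\cv$. They also imply that $\partial_{\y}\pth=\int_0^\theta\partial^2_{\y\theta}\pth$ is continuous on $\mathcal D$ and that, for $\F$ in compact sets,
\begin{equation}\label{eth}
|\partial_{\F}\pth|+|\partial_{\F}\et|\le C\theta,\qquad|\partial_{\z}\pth|+|\partial_{\z}\et|\le C\min(\theta,1).
\end{equation}

\subsection*{Potential temperature as a state variable}
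The map $s(\F,\z,\cdot)$ is an increasing bijection of $(0,\infty)$ onto $\R$. For $\theta>0$ we can therefore define $u=u(\F,\z,\theta)$ by
\[
s(\mathbb I,\z,u)=s(\F,\z,\theta).
\]
We put $u=0$ for $\theta=0$, and
\[
\lambda=u/\theta,\qquad w=\et(\mathbb I,\z,u),\qquad\bm b=\partial_{\z}\pth(\mathbb I,\z,u).
\]

\begin{lemma}[Change of variable]\label{L1}
The functions $\lambda$, $u$ and $w$ extend to $C^1(\mathcal D)$, and
\begin{equation}\label{gibbs}
\dd w-\bm b{\cdot}\dd\z=\lambda\big(\dd\et-\partial_{\F}\pth{:}\dd\F-\partial_{\z}\pth{\cdot}\dd\z\big).
\end{equation}
In particular $\partial_\theta w=\lambda\cv$. For $\F$ in a compact subset of ${\rm GL}^+(d)$,
\begin{equation}\label{lam}
\begin{gathered}
c\le\lambda\le C,\qquad|\partial_{\F}\lambda|+(1{+}\theta)|\partial_{\z}\lambda|+(1{+}\theta)^{1+\epsilon}|\partial_\theta\lambda|\le C,\\
c\theta\le w\le C\theta,\qquad|\partial_{\F}w|\le Cw,\qquad|\partial_{\z}w|+|\bm b|\le C\min(w,1).
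\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since ${\rm GL}^+(d)$ is open and connected, each $\F$ in the given compact set can be joined to $\mathbb I$ by a piecewise smooth path $\F(\tau)$, $0\le\tau\le1$, of uniformly bounded speed inside a fixed larger compact set. Locally the path can be taken to depend smoothly on $\F$. At fixed $\z$, the entropy is constant along the solution of
\[
\vartheta'=\vartheta\,g(\tau,\z,\vartheta),\qquad\vartheta(0)=\theta,\qquad g=\bm G(\F(\tau),\z,\vartheta){:}\F'(\tau).
\]
Hence $u=\vartheta(1)$ and $\lambda=\exp\int_0^1g\,\dd\tau$. This gives the $C^1$ regularity and $c\theta\le\vartheta\le C\theta$.

By \eqref{assG}, the coefficients $g+\vartheta\partial_\vartheta g$ and $\vartheta\partial_{\z}g$ in the linearized equations are bounded, and so are $\partial_\theta\vartheta$ and $\partial_{\z}\vartheta$. Differentiating the formula for $\lambda$ now bounds $\partial_\theta\lambda$ and $\partial_{\z}\lambda$ as claimed. Since $u$ is a function of $(\z,s)$, we have $\partial_{\F}\lambda=-\bm G\,\partial_\theta u$, which is bounded. For $\theta>0$ both sides of \eqref{gibbs} equal $u\,\dd s$. The remaining estimates follow from \eqref{gibbs} and \eqref{eth}.
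\end{proof}

Thus $(\F,\z,w)$ can serve as state variables. Multiplication by $\lambda$ turns \eqref{sys-d} and its boundary condition into
\begin{equation}\label{heat}
\dot w-\dv\J=\xi\quad\text{on }Q,\qquad\J{\cdot}\bm n=\xi_\Ga\quad\text{on }\Si,
\end{equation}
where
\[
\J=\lambda\bm K\nabla\theta,\qquad\xi=\lambda r+\bm b{\cdot}\dot\z-\bm K\nabla\theta{\cdot}\nabla\lambda,\qquad\xi_\Ga=\lambda K_\Ga(\theta_{\rm e}-\theta).
\]
The two forms are equivalent for smooth fields, but \eqref{heat} does not contain $\dot\F$.

\begin{remark}[Scope of the assumptions]
An admissible example is
\[
\pth=c_0\theta(1-\log\theta)-\theta\varphi_0(\F)+\frac{\theta}{1+\theta}\varphi_1(\F,\z),
\]
where $c_0>0$, $\varphi_0$ is any smooth function on ${\rm GL}^+(d)$, and $\varphi_1\ge0$ is smooth and bounded together with its derivatives. The term $\theta\varphi_0$ describes thermal expansion, or a Landau-type exchange of stability between austenite and martensite. If $\varphi_1=0$ and $\varphi_0(\mathbb I)=0$, then $w=c_0\theta\exp(\varphi_0(\F)/c_0)$. Frame indifference is compatible with \eqref{ass}, and the pulled-back tensors $\bm M,\bm K$ of \cite{RT} are admissible.

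Under \eqref{old}, assumption \eqref{assG} is void, $\lambda=1$, $w=\et$, and \eqref{heat} is the heat equation of \cite{RT}. The other hypotheses follow \cite{RT} with these changes. We allow cubic growth of $\partial_{\z}\pme$ and need no splitting or convexity of $\pme$. On the other hand, we impose the upper bounds on $\mathscr K$ and $\partial_{\F}\pme$, and take $\bm f\in L^1(L^2)$ and $\he\in C^1_{\rm b}$.
\end{remark}

\section{Analysis of the evolution system: existence of weak solutions}\label{S3}

Let $\mathcal Z=H^1(I;L^2)\cap L^2(H^2)\cap C(I;H^1)$, normed by the sum of the three norms. Since $d\le3$, we have $\mathcal Z\subset L^{10}(Q)$. We put $w_0=w(\nabla\X_0,\z_0,\theta_0)$.

\begin{definition}[Weak solution]\label{D}
A quadruple $(\X,\z,\mu,\theta)$ is a weak solution of \eqref{sys}--\eqref{IC} if the following hold.

(a) $\X\in L^\infty(V)\cap W^{1,\infty}(I;L^2)$ with $\inf_Q\det\nabla\X>0$, $\z\in\mathcal Z$, $\mu\in L^2(H^1)$, and $0\le\theta\in L^\infty(L^1)\cap L^1(W^{1,1})$. Moreover $(1+w)^a\in L^2(H^1)$ for all $0<a<1/2$.

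(b) We have $\X(0)=\X_0$, $\dot\X(0)=\bm v_0$ and, for every $\bm v\in V$, in distributions on $(0,T)$,
\begin{equation}\label{mom}
\frac{\dd^2}{\dd t^2}\int_\Om\varrho\X{\cdot}\bm v+\mathfrak a(\X,\bm v)+\int_\Om\bm S{:}\nabla\bm v=\int_\Om(\bm f+\fm){\cdot}\bm v+\int_\Ga\bm g{\cdot}\bm v .
\end{equation}

(c) Equations \eqref{sys-b}--\eqref{sys-c} and their boundary conditions hold in the usual variational sense, and $\z(0)=\z_0$.

(d) Let $h:[0,\infty)\to\R$ be Lipschitz, piecewise $C^1$ and constant for large arguments, and let $H'=h$. Then, for all $\phi\in C^1(\overline Q)$ with $\phi(T)=0$,
\begin{equation}\label{ren}
\int_Q\big(h(w)\J{\cdot}\nabla\phi-H(w)\dot\phi\big)=\int_Q\big(h(w)\xi-h'(w)\J{\cdot}\nabla w\big)\phi+\int_\Si h(w)\xi_\Ga\phi+\int_\Om H(w_0)\phi(0).
\end{equation}
\end{definition}

For $h=1$, \eqref{ren} is the ordinary weak form of \eqref{heat}. The other choices of $h$ are the renormalizations customary for $L^1$ data. Lemma~\ref{L2} shows that all integrals are finite. By \eqref{mom}, $\ddot\X\in L^1(V^*)$, so $(\X,\dot\X)$ is weakly continuous in $V\times L^2$.

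\begin{theorem}[Existence of weak solutions]\label{T1}
Under \eqref{ass}, there is a weak solution such that
\begin{equation}\label{EI}
\mathcal E(t)\le\mathcal E_0+\int_0^t\mathcal P\qquad\text{for a.a. }t\in I.
\end{equation}
\end{theorem}

The theorem follows from Lemma~\ref{L4} and Proposition~\ref{P1} below. We first fix some exponents. Put $\sigma=1/(2+\gamma)<1/2$. Since $\gamma>d/2-1$, there is $p_0\in(d,6]$ with $d/2-d/p_0<\gamma$. By interpolation and Sobolev embedding, there is $\nu>0$ with $\sigma+\nu\le1/2$ such that
\begin{equation}\label{int}
\begin{gathered}
\|\bm v\|_{H^1}\le C\|\bm v\|_2^{1-\sigma}\|\bm v\|_V^{\sigma},\qquad
\|\bm v\|_{W^{1,p_0}}\le C\|\bm v\|_2^{\sigma+\nu}\|\bm v\|_V^{1-\sigma-\nu},\\
\|\bm v\|_{W^{2,p_0}}\le C\|\bm v\|_2^{\nu}\|\bm v\|_V^{1-\nu}.
\end{gathered}
\end{equation}
In particular, bounded subsets of $L^\infty(V)\cap W^{1,\infty}(I;L^2)$ are relatively compact in $C(I;W^{2,p_0})\subset C(I;C^1(\overline\Om))$. We decrease $\epsilon$ so that $\epsilon<1/4$ and $1/p:=1/p_0+\epsilon<1/d$, and we set
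\begin{gather*}
\bm A=\bm K/\cv,\qquad\beta(w)=(1+w)^{-1-\epsilon},\\
W_0=(1+w)^{2\epsilon}|\nabla\F|^2,\qquad R=1+r+|\nabla\z|^2+(1+w)^{1-\epsilon}W_0 .
\end{gather*}

\begin{lemma}[Structure of the heat equation]\label{L2}
For fields as in Definition~\ref{D}{\rm(a)}, $W_0\in L^\infty(L^{p/2})$, and there are $a>1$ and $\omega<1$ with
\begin{equation}\label{sub}
\int_Q\big((1+w)^{1-\epsilon}W_0\big)^a\le C\Big(1+\int_Q\beta|\nabla w|^2\Big)^{\omega}.
\end{equation}
Moreover $\J=\bm A\nabla w+\J_0$, where
\begin{gather}
|\J_0|\le C\big(w|\nabla\F|+\min(w,1)|\nabla\z|\big),\qquad|\J_0|^2\le C(1+w)R,\label{j0}\\
\J{\cdot}\nabla w\ge c|\nabla w|^2-C(1+w)R,\qquad|\xi|+\beta|\J{\cdot}\nabla w|\le C\big(\beta|\nabla w|^2+R\big).\label{xi}
\end{gather}
For a sufficiently large $L$, the functions $h_\pm(w)=\pm\exp(\pm L\int_0^w\beta)$ satisfy $c\le|h_\pm|\le C$ and
\begin{equation}\label{key}
h_\pm(w)\xi-h_\pm'(w)\J{\cdot}\nabla w\le CR-c\beta|\nabla w|^2 .
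\end{equation}
The constants depend on the fields only through $\|\X\|_{L^\infty(V)}$, $\inf\det\F$ and $\|\theta\|_{L^\infty(L^1)}$. The estimates remain valid if $r$ is replaced by $T_kr$ in $\xi$.
\end{lemma}

\begin{proof}
The bound on $W_0$ is H\"older's inequality. The function $v=(1+w)^{(1-\epsilon)/2}$ is bounded in $L^\infty(L^2)$, and $|\nabla v|^2$ is a constant multiple of $\beta|\nabla w|^2$. The Gagliardo--Nirenberg inequality gives $\|v^2W_0\|_a\le C\|v\|_{H^1}^{2\vartheta}$ with $\vartheta=d(\frac12-\frac1{2a}+\frac1p)$. Since $p>d$, we have $\omega:=a\vartheta<1$ for $a$ close to $1$. This proves \eqref{sub}.

Next, $\nabla w=\lambda\cv\nabla\theta+\partial_{\y}w\,\nabla\y$. Together with \eqref{lam}, this gives \eqref{j0} and
\[
|\nabla\theta|\le C\big(|\nabla w|+w|\nabla\F|+|\nabla\z|\big),\qquad
|\nabla\lambda|\le C\Big(\beta|\nabla w|+|\nabla\F|+\frac{|\nabla\z|}{1+w}\Big).
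\]
Young's inequality yields \eqref{xi}; note that $|\nabla w||\nabla\F|\le\beta|\nabla w|^2+(1+w)^{1-\epsilon}W_0$. Finally, the left-hand side of \eqref{key} equals $|h_\pm|(\pm\xi-L\beta\,\J{\cdot}\nabla w)$, so \eqref{key} follows from \eqref{xi}.
\end{proof}

By \eqref{xi} and dominated convergence applied to $h\circ T_n$, identity \eqref{ren} extends to every Lipschitz, piecewise $C^1$ function $h$ with $|h'|\le C\beta$.

We also need a chain rule. Let $\mathcal X$ consist of all $v\in L^2(H^1)\cap L^\infty(L^2)$ with $\dot v\in L^2((H^1)^*)+L^1(Q)$. Suppose that the components of $\bm v$ lie in $\mathcal X$, and that $\Phi$ has a bounded Lipschitz gradient on a convex set containing the values of $\bm v$. Then, for $\phi\in H^1\cap L^\infty(\Om)$,
\begin{equation}\label{chain}
\ddt\int_\Om\Phi(\bm v)\phi=\sum_i\langle\dot v_i,\partial_i\Phi(\bm v)\phi\rangle\quad\text{in distributions.}
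\end{equation}
To see this, mollify $\bm v$ in time. The two parts of $\dot v_i$ then converge strongly, while $\partial_i\Phi(\bm v)\phi$ converges weakly in $L^2(H^1)$ and boundedly in measure.

\begin{lemma}[The magneto-chemical part]\label{L3}
Let $\bm\pi\in L^2(Q)$ be given, together with a bounded, measurable, symmetric and uniformly positive definite field $\bm M$. Then \eqref{sys-b}--\eqref{sys-c} with their boundary and initial conditions have a unique solution in $\mathcal Z\times L^2(H^1)$. It satisfies
\begin{gather}
\|\z\|_{\mathcal Z}+\|\mu\|_{L^2(H^1)}\le C\big(\|\z_0\|_{H^1}+\|\bm\pi\|_{L^2(Q)}+\|\mu_{\rm e}\|_{L^2(\Si)}\big),\label{z1}\\
\ddt\int_\Om\Big(\frac{\kappa_1}2|\nabla\bm m|^2+\frac{\kappa_2}2|\nabla\zeta|^2\Big)+\int_\Om(r+\bm\pi{\cdot}\dot\z)=\int_\Ga M_\Ga(\mu_{\rm e}-\mu)\mu.\label{z2}
\end{gather}
If $(\z',\mu')$ corresponds to $(\bm\pi',\bm M')$ and the same $\z_0,\mu_{\rm e}$, then
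\begin{equation}\label{z3}
\|\z'-\z\|_{\mathcal Z}+\|\mu'-\mu\|_{L^2(H^1)}\le C\big(\|\bm\pi'-\bm\pi\|_{L^2(Q)}+\|(\bm M'-\bm M)\nabla\mu\|_{L^2(Q)}\big).
\end{equation}
The same constants serve on shorter time intervals.
\end{lemma}

\begin{proof}
Eliminating $\dot\zeta$, we can replace the first equation in \eqref{sys-c} by
\begin{equation}\label{ell}
\int_\Om(\tau_2\bm M\nabla\mu{\cdot}\nabla v+\mu v)+\int_\Ga\tau_2M_\Ga(\mu-\mu_{\rm e})v=\int_\Om(\kappa_2\nabla\zeta{\cdot}\nabla v+\pi_2v),\qquad v\in H^1(\Om).
\end{equation}
At each time this determines $\mu$ as an affine function of $\zeta$, with
\begin{equation}\label{ell2}
\|\mu\|_{H^1}\le C\big(\|\nabla\zeta\|_2+\|\pi_2\|_2+\|\mu_{\rm e}\|_{L^2(\Ga)}\big).
\end{equation}
The remaining equations are Neumann heat equations with this lower-order perturbation. Maximal $L^2$ regularity, Picard iteration and Gronwall's inequality give unique solvability and \eqref{z1}. The difference of two solutions solves the same problem with the coefficient $\bm M'$ and the additional term $\tau_2\int_\Om(\bm M-\bm M')\nabla\mu{\cdot}\nabla v$ on the right of \eqref{ell}. This gives \eqref{z3}. Testing by $\dot{\bm m}$, $\mu$ and $\dot\zeta$ gives \eqref{z2}.
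\end{proof}

We discretize only the momentum equation. Let $\mathcal A:V\to V^*$ be the Riesz map. Since $V\subset L^2$ compactly, $\mathcal A$ has a basis of eigenfunctions, orthogonal in both $L^2$ and $V$, with eigenvalues at least $1$. Let $\Pi_k$ be the orthogonal projection onto the span $V_k$ of the first $k$ of them. The $k$-th approximate problem consists of \eqref{mom} for $\X(t),\bm v\in V_k$, of \eqref{sys-b}--\eqref{sys-c}, and of \eqref{sys-d} with $T_kr$ in place of $r$. The data $\X_0,\bm v_0,\theta_0,\theta_{\rm e}$ are replaced by $\Pi_k\X_0,\Pi_k\bm v_0,T_k\theta_0,T_k\theta_{\rm e}$.

\begin{lemma}[Approximate solutions]\label{L4}
For large $k$ the approximate problem has a solution on $I$ with $\theta_k\ge0$. The corresponding $w_k$ belongs to $\mathcal X\cap C(I;L^2)$ and solves \eqref{heat} with $r$ and $\theta_{\rm e}$ truncated. Moreover $\mathcal E_k(t)\le\mathcal E_k(0)+\int_0^t\mathcal P_k$ and, uniformly in $k$,
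\begin{gather}
\|\X_k\|_{L^\infty(V)}+\|\dot\X_k\|_{L^\infty(L^2)}+\|\z_k\|_{\mathcal Z}+\|\mu_k\|_{L^2(H^1)}\le C,\qquad\det\F_k\ge c,\label{e1}\\
\|\theta_k\|_{L^\infty(L^1)}+K_\Ga\|\theta_k\|_{L^1(\Si)}\le C,\label{e2}\\
\int_Q\big(\beta(w_k)|\nabla w_k|^2+R_k\big)\le C.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We take $k$ so large that $\det\nabla\Pi_k\X_0\ge\frac12\min\det\nabla\X_0$, and we drop the index from the unknowns.

\smallskip\noindent\emph{Step 1: local existence.}
We use $e=\et$ as the thermal unknown. On an interval $[0,t_*]$ consider the triples $(\bar\X,\bar\z,\bar e)$ with
\[
\|\bar\X-\Pi_k\X_0\|_{C([0,t_*];V_k)}\le\delta,\qquad\|\bar\z\|_{\mathcal Z}\le N_1,\qquad\|\bar e\|_{L^\infty(L^2)\cap L^2(H^1)}\le N_2 .
\]
Here $\delta$ is so small that $\nabla\bar\X$ stays in a compact subset of ${\rm GL}^+(d)$. These triples form a closed convex subset of $C([0,t_*];V_k)\times L^2(L^2)\times L^2(L^2)$. Define $\bar\theta$ by $\et(\nabla\bar\X,\bar\z,\bar\theta)=\bar e_+$, and let a bar denote evaluation at the barred fields.

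Let $\X$ solve the linear Galerkin system with $\bar{\bm S}$ and $\bar{\bm f}_{\textsc{mag}}$. Let $(\z,\mu)$ be given by Lemma~\ref{L3} with $\bar{\bm\pi}$ and $\bar{\bm M}$, and let $r$ be the corresponding dissipation rate. With $\y=(\nabla\X,\z)$, let $e$ solve the linear equation
\[
\dot e-\dv\big(\bar{\bm A}(\nabla e-\overline{\partial_{\y}\et}\,\nabla\y)\big)=T_kr+\overline{\partial_{\y}\pth}{\cdot}\dot\y
\]
with boundary flux $K_\Ga(T_k\theta_{\rm e}-\bar\theta)$ and the prescribed initial value.

For small $t_*$, $\X$ obeys the first constraint and $\|\dot\X\|_2\le\|\bm v_0\|_2+1$. By \eqref{z1}, $\|\z\|_{\mathcal Z}\le C+C(N_1)t_*^{1/2}$. Since $p_0>d$, interpolation bounds the norms of $\bar\theta$ in $L^2(L^{2p_0/(p_0-2)})$ and in $L^2(L^2(\Ga))$ by $Ct_*^aN_2$ for some $a>0$. By \eqref{eth}, the norm of $e$ is therefore at most $C(N_1)+Ct_*^aN_2$. Choosing first $N_1$, then $N_2$ and then $t_*$, we obtain a map of the set into itself.

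Its image is relatively compact by the Arzel\`a--Ascoli and Aubin--Lions theorems. It is also continuous. Indeed, along a convergent sequence of arguments, $\bar\z$ converges in $L^a(L^a)$ for $a<10$, and $\bar\theta$ converges in the two spaces just named. We can then apply \eqref{z3}, the linear estimates for $\X$ and $e$, and dominated convergence.

Schauder's theorem gives a fixed point. Where $e<0$ we have $\bar\theta=0$, so the coefficients in \eqref{eth} vanish there. Testing by $\min(e,0)$ thus gives $e\ge0$, and the fixed point solves the approximate problem. The time $t_*$ is bounded below in terms of $k$, the loads, a lower bound for the initial determinant, and the norm of the initial value of $(\X,\dot\X,\z,e)$ in $V\times L^2\times H^1\times L^2$.

\smallskip\noindent\emph{Step 2: estimates \eqref{e1}--\eqref{e2} and prolongation.}
Test the momentum equation by $\dot\X$ and the heat equation by $1$, and add \eqref{z2}. The adiabatic terms cancel. Since $T_kr\le r$ and $T_k\theta_{\rm e}\le\theta_{\rm e}$, the energy inequality follows.

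The Zeeman energy is absorbed by \eqref{coer}, and $|\int_\Ga\bm g{\cdot}\X|\le C\|\X\|_V$. Gronwall's inequality for $\mathcal E+\|\X\|_2^2+C$ therefore bounds $\|\X\|_V$, $\|\dot\X\|_2$, $\|\z\|_{H^1}$ and $\int_\Om(\det\F)^{-q}$, and gives \eqref{e2}.

Now we use the argument of \cite{HK}. The function $\det\F$ is bounded in $C^\alpha(\overline\Om)$ with $\alpha=\gamma+1-d/2$. If it takes a value $a\in(0,1]$ at some point, then $\det\F\le Ca$ within the distance $a^{1/\alpha}$ of that point. Hence $a^{d/\alpha-q}\le C$. As $q>d/\alpha$, we get $\det\F\ge c$.

Consequently $\bm\pi$ is bounded in $L^\infty(L^2)$, and \eqref{z1} completes \eqref{e1}. For fixed $k$, $\dot\F$ is bounded, and $\|e\nabla\F\|_2\le C\|e\|_2^{1-d/p_0}\|e\|_{H^1}^{d/p_0}$. Testing the heat equation by $e$ and using \eqref{eth} gives $\sup\|e\|_2\le C_k$. Step~1 can therefore be repeated with a fixed step until $T$ is reached.

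\smallskip\noindent\emph{Step 3: the equation for $w$ and estimate \eqref{e3}.}
Regard $w$ and $\lambda$ as $C^1$ functions of $(\F,\z,e)$. By Lemma~\ref{L1} and \eqref{eth}, $\partial_ew=\lambda$ is bounded and has bounded derivatives, while $|\partial_{\F}w|\le Ce$ and $|\partial_{\z}w|\le C$. Hence $w\in L^2(H^1)\cap C(I;L^2)$. Since $\dot\F\in L^\infty(Q)$ and $\dot\z\in L^2(Q)$, mollification in time and \eqref{gibbs} give
\[
\ddt\int_\Om w\phi=\langle\dot e,\lambda\phi\rangle+\int_\Om(\bm b{\cdot}\dot\z-\lambda\,\partial_{\y}\pth{\cdot}\dot\y)\phi,\qquad\phi\in C^1(\overline\Om).
\]
This is \eqref{heat} with truncated sources. Thus $w\in\mathcal X$, and \eqref{chain} applies. Testing by $h_-(w)$ and using \eqref{key}, \eqref{e1}, \eqref{e2} and \eqref{sub}, we obtain
\[
\int_Q\beta|\nabla w|^2\le C+C\int_QR\le C\Big(1+\int_Q\beta|\nabla w|^2\Big)^\omega .
\]
Since $\omega<1$, this proves \eqref{e3}.
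\end{proof}

\begin{proposition}[Convergence]\label{P1}
A subsequence of the approximate solutions converges to a weak solution satisfying \eqref{EI}.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.}
We pass to subsequences without relabelling. By \eqref{e1}, $\X_k\to\X$ in $C(I;W^{2,p_0})$ and $\z_k\to\z$ in $L^a(Q)$ for $a<10$. By \eqref{e2}--\eqref{e3}, $(1+w_k)^{(1-\epsilon)/2}$ is bounded in $L^2(H^1)\cap L^{10/3}(Q)$. Since $\epsilon<1/4$, $w_k$ is bounded in $L^a(W^{1,a})$ for some $a>1$. By Lemma~\ref{L2}, $\dot w_k$ is bounded in $L^1(H^3(\Om)^*)$.

The Aubin--Lions theorem gives $w_k\to w$, and hence $\theta_k\to\theta$, in $L^1(Q)$ and in $L^1(\Si)$. It follows that $\bm S_k\to\bm S$ in $L^1(Q)$, that $\bm\pi_k\to\bm\pi$ in $L^2(Q)$, and that $\bm M_k\to\bm M$ boundedly a.e. So \eqref{mom} passes to the limit together with its initial conditions. By \eqref{z3}, $(\z_k,\mu_k)$ converges strongly in $\mathcal Z\times L^2(H^1)$ to the solution of \eqref{sys-b}--\eqref{sys-c}. With \eqref{sub}, this shows that $(R_k)$ is equi-integrable.

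Since $\epsilon$ in \eqref{e3} may be arbitrarily small, Definition~\ref{D}(a) holds. Inequality \eqref{EI} follows from $\mathcal E_k(0)\to\mathcal E_0$ and weak lower semicontinuity. It remains to prove \eqref{ren}.

\smallskip\noindent\emph{Step 2: no concentration at high temperatures.}
Let $\eta_n$ equal $1$ on $[0,n]$ and $0$ on $[2n,\infty)$, and be affine in between. Test the equation for $w_k$ by $(h_+(1-\eta_n))(w_k)$. By \eqref{xi} and \eqref{key},
\begin{multline*}
\frac1n\int_{\{n<w_k<2n\}}|\nabla w_k|^2+\int_{\{w_k\ge2n\}}\beta(w_k)|\nabla w_k|^2\\
\le C\int_{\{w_k>n\}}R_k+C\int_{\Si\cap\{w_k>n\}}\theta_{\rm e}+C\int_\Om(w_k(0)-n)_+ .
\end{multline*}
Let $\delta_n$ be the supremum of the right-hand side over $k$. By Step~1, $\delta_n\to0$.

\smallskip\noindent\emph{Step 3: strong convergence of truncations.}
Fix $0<N<n$. Following \cite{La}, let $\dot v_l=l(T_Nw-v_l)$. We choose $0\le v_l(0)\le N$ with $v_l(0)\to T_Nw_0$ in $L^1(\Om)$ and $\|v_l(0)\|_{H^1}^2/l\to0$. Then $0\le v_l\le N$ and $v_l\to T_Nw$ in $L^2(H^1)$. Put
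\[
v_{kl}=T_Nw_k-v_l,\qquad h=h_+\eta_n,\qquad\varphi(a)=\sinh(L_1a),
\]
and test by $h(w_k)\varphi(v_{kl})$. In this step $o(1)$ denotes terms that vanish when first $k\to\infty$ and then $l\to\infty$.

For the time derivative, set $\Phi(w,v)=\int_v^wh(a)\varphi(T_Na-v)\,\dd a\ge0$. By \eqref{chain},
\[
\int_I\langle\dot w_k,h(w_k)\varphi(v_{kl})\rangle\ge-\int_\Om\Phi(w_k(0),v_l(0))+l\int_Q(T_Nw-v_l)\int_{v_l}^{w_k}h(a)\varphi'(T_Na-v_l)\,\dd a .
\]
The first term on the right is $o(1)$, because $\Phi(w_0,T_Nw_0)=0$. The second has a nonnegative limit as $k\to\infty$, because $(T_Nw-v_l)(w-v_l)\ge0$. Moreover $\varphi(v_{kl})\to0$ boundedly in measure on $Q$ and on $\Si$, so the boundary term is $o(1)$. Therefore
\begin{equation}\label{tr}
\int_Qh\,\varphi'(v_{kl})\,\J_k{\cdot}\nabla v_{kl}\le\int_Q\varphi(v_{kl})\big(h\xi_k-h'\J_k{\cdot}\nabla w_k\big)+o(1).
\end{equation}

On $\{w_k>N\}$ we have $\varphi(v_{kl})\ge0$. By \eqref{key} and \eqref{j0}, the last bracket is at most $CR_k+Cn^{-1}1_{\{n<w_k<2n\}}|\nabla w_k|^2$ there. On $\{w_k\le N\}$ its modulus is at most $C(|\nabla v_{kl}|^2+|\nabla v_l|^2+R_k)$. By equi-integrability, the right-hand side of \eqref{tr} is thus at most
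\[
C\int_{\{w_k\le N\}}|\varphi(v_{kl})||\nabla v_{kl}|^2+C\varphi(N)\delta_n+o(1),
\]
with $C$ independent of $n$ and $L_1$. On the left of \eqref{tr} we write
\[
\J_k{\cdot}\nabla v_{kl}=\bm A_k\nabla v_{kl}{\cdot}\nabla v_{kl}+(\bm A_k\nabla v_l+\J_{0,k}){\cdot}\nabla v_{kl}-\bm A_k\nabla(w_k-N)_+{\cdot}\nabla v_l .
\]
The last two terms contribute $o(1)$. Indeed, $h(w_k)$ vanishes for $w_k\ge2n$, so $h(w_k)\J_{0,k}$ converges strongly in $L^2(Q)$. The gradients of truncations of $w_k$ converge weakly in $L^2(Q)$, and $\nabla(w-N)_+$ and $\nabla T_Nw$ have disjoint supports.

On $\{w_k\le N\}$ we have $h\ge1$, and $\varphi'\ge L_1\max(1,|\varphi|)$ everywhere. For large $L_1$ we conclude that
\[
\int_{\{w_k\le N\}}|\nabla v_{kl}|^2\le C_N\delta_n+o(1).
\]
Also $\int_{\{w_k>N\}}|\nabla v_{kl}|^2\le\int_{\{w\ge N\}}|\nabla v_l|^2+o(1)=o(1)$. Letting $n\to\infty$, we obtain $\nabla T_Nw_k\to\nabla T_Nw$ in $L^2(Q)$.

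\smallskip\noindent\emph{Step 4: limit passage in the heat equation.}
By Steps 2 and 3, $\nabla w_k\to\nabla w$ in measure and $\beta(w_k)|\nabla w_k|^2$ is equi-integrable. Let $h$ be as in Definition~\ref{D}(d). Lemma~\ref{L2} and Vitali's theorem show that $\J_k$, $\xi_k$ and $h'(w_k)\J_k{\cdot}\nabla w_k$ converge in $L^1(Q)$ to the corresponding limit expressions. The jumps of $h'$ do no harm, since $\nabla w=0$ a.e.\ on level sets of $w$. Hence \eqref{ren}, which holds for $w_k$ by \eqref{chain}, passes to the limit.
\end{proof}

\section{Analysis of the evolution system: regularity, energy conservation and uniqueness}\label{S4}

In this section we assume in addition
\begin{subequations}\label{ass2}
\begin{align}
&\mu_{\rm e},\theta_{\rm e}\in L^\infty(\Si),\label{ass2a}\\
&\pme,\ \partial_{\F}\pth,\ \partial_{\z}\pth,\ \cv,\ \bm M,\ \bm K,\ \he\ \text{ are of class $C^4$ (up to $\theta=0$).}\label{ass2b}
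\end{align}
\end{subequations}
No bounds are imposed on the higher derivatives. We call the initial data \emph{regular} if
\[
\theta_0\in C(\overline\Om),\qquad\z_0\in W^{2,6}(\Om),\qquad\partial_{\bm n}\z_0=0 .
\]

\begin{theorem}[Energy conservation and uniqueness]\label{T2}
Let \eqref{ass} and \eqref{ass2} hold.
\begin{itemize}
\item[(i)] Every weak solution has $\theta\in C((0,T]\times\overline\Om)$. If the values of $(\X,\dot\X,\z,\theta)$ for two weak solutions agree at some positive time, then the solutions agree at all later times.
\item[(ii)] Every weak solution satisfying \eqref{EI}, in particular the one from Theorem~\ref{T1}, satisfies
\[
\mathcal E(t)=\mathcal E_0+\int_0^t\mathcal P\qquad\text{for a.a. }t\in I .
\]
\item[(iii)] For regular initial data there is exactly one weak solution. It satisfies the energy equality, and $\theta\in C(\overline Q)\cap L^2(H^1)$. If $\min\theta_0>0$, then $\min\theta>0$, and the entropy balance
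\begin{equation}\label{ent}
\dot s-\dv\frac{\bm K\nabla\theta}{\theta}=\frac r\theta+\frac{\bm K\nabla\theta{\cdot}\nabla\theta}{\theta^2}
\end{equation}
holds in distributions.
\end{itemize}
\end{theorem}

We use three facts from the linear theory.

(L1) The Neumann heat semigroup maps $L^a(\Om)$ to $L^\infty(\Om)$ with norm at most $Ct^{-d/(2a)}$ for $t\le T$. If $v$ solves the Neumann heat equation with a source in $L^6(Q)$ and an initial value in $W^{2,6}(\Om)$ with zero normal derivative, then $\dot v,\nabla^2v\in L^6(Q)$. Since $6>d+2$, it follows that $v,\nabla v\in C(\overline Q)$; see \cite[Chapters II and IV]{LSU}.

(L2) If $\nabla\zeta$, $\pi_2$ and $\mu_{\rm e}$ are bounded, the solution of \eqref{ell} lies in $C^\alpha(\overline\Om)$ for some $\alpha\in(0,1)$. The exponent and the estimate depend on $\bm M$ only through its ellipticity bounds. This is the De Giorgi--Nash theorem for Neumann and Robin conditions; see \cite{Ni}.

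(L3) Let $\bm A$ be bounded, measurable, symmetric and uniformly positive definite. The operator $\partial_t-\dv(\bm A\nabla\,\cdot\,)$ with the homogeneous conormal condition has a Green function $\mathcal G(t,x;\tau,x')\ge0$, with integral one in each space variable. It satisfies
\begin{equation}\label{up}
\mathcal G\le C(t-\tau)^{-d/2}\exp\big(-c|x-x'|^2/(t-\tau)\big),\qquad0\le\tau<t\le T;
\end{equation}
see \cite{CK}. For small $t-\tau$ we also have
\begin{equation}\label{low}
\mathcal G\ge c(t-\tau)^{-d/2}\qquad\text{if }|x-x'|^2\le4(t-\tau).
\end{equation}
Indeed, by \eqref{up} and conservation of mass, such a lower bound holds at the time $(t+\tau)/2$ at some point within $C\sqrt{t-\tau}$ of $x'$. Moser's Harnack inequality \cite{Mo} then gives \eqref{low}; it holds up to $\Ga$ by flattening and even reflection.

Let $J=[t_0,T]$. We call a function $W\ge0$ on $J\times\Om$ \emph{subcritical} if there is $\alpha>0$, and for each $\delta>0$ there is $k_\delta\in L^1(J)$, such that
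\begin{subequations}
\begin{align}
&\int_{J\cap[t,t+\rho^2]}\int_{\Om\cap B_\rho(x)}W\le C\rho^{d+2\alpha}&&\text{for all $t$, $x$ and $\rho>0$},\label{W1}\\
&\int_\Om W(t)\phi^2\le\delta\|\nabla\phi\|_2^2+k_\delta(t)\|\phi\|_2^2&&\text{for a.a.\ $t$ and all $\phi\in H^1(\Om)$}.\label{W2}
\end{align}
\end{subequations}
Sums of subcritical functions are subcritical. By the H\"older and Gagliardo--Nirenberg inequalities, so are the nonnegative functions in $L^\infty(L^{p/2})$ and in $L^3(J\times\Om)$.

\begin{lemma}[Comparison]\label{L5}
Let $v\in\mathcal X$ solve
\[
\dot v-\dv(\bm A\nabla v+\bm g_0)=g_1,\qquad(\bm A\nabla v+\bm g_0){\cdot}\bm n=g_2
\]
on $J$. Suppose that $\bm g_0\in L^\infty(L^p)$, that $g_1\in L^1(J\times\Om)$ is bounded above by a subcritical function, and that $g_2\in L^2(J\times\Ga)$ is bounded above. Then there is $\alpha>0$ such that, for $\tau<t$ in $J$ and a.a.\ $x$,
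\begin{equation}\label{cmp}
v(t,x)\le\int_\Om\mathcal G(t,x;\tau,\cdot)\,v(\tau)+C(t-\tau)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We use the representative of $v$ that is weakly continuous in $L^2$. Let $\phi\ge0$ be bounded with $\int_\Om\phi=1$. The function $\varphi(t')=\int_\Om\phi(x)\mathcal G(t,x;t',\cdot)\,\dd x$ is a bounded energy solution of the adjoint problem. Mollification in time gives
\[
\int_\Om v(t)\phi=\int_\Om v(\tau)\varphi(\tau)+\int_\tau^t\Big(\int_\Om(g_1\varphi-\bm g_0{\cdot}\nabla\varphi)+\int_\Ga g_2\varphi\Big).
\]
Split $(\tau,t)$ into the intervals $(t-2\rho^2,t-\rho^2)$ with $\rho^2=2^{-n}(t-\tau)$, $n\ge1$. By \eqref{up}, \eqref{W1} and a covering by balls of radius $\rho$, the terms with $g_1$ and $g_2$ contribute at most $C\rho^{2\alpha}+C\rho$ on each interval.

For the term with $\bm g_0$, note that $p'<2$. Test the adjoint equation by $(\varphi+\delta)^{p'-1}$ and use
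\[
\|\nabla\varphi\|_{p'}^2\le\|\varphi+\delta\|_{p'}^{2-p'}\int_\Om(\varphi+\delta)^{p'-2}|\nabla\varphi|^2 .
\]
Letting $\delta\to0$, we get $\int_\tau^{t-\rho^2}\|\nabla\varphi\|_{p'}^2\le C\|\varphi(t-\rho^2)\|_{p'}^2\le C\rho^{-2d/p}$. So $\bm g_0$ contributes at most $C\rho^{1-d/p}$. We sum over $n$ and recall that $\phi$ is arbitrary.
\end{proof}

\begin{proposition}[Regularity]\label{P2}
Assume \eqref{ass} and \eqref{ass2a}. Let $J=[t_0,T]$, where either $t_0>0$, or $t_0=0$ and the initial data are regular. For every weak solution, $\F$, $\z$, $\nabla\z$ and $w$ are continuous on $J\times\overline\Om$, $\dot\z\in L^6(J\times\Om)$, and $w\in\mathcal X$ on $J$. Moreover, the function $1+|\nabla\y|^2+|\dot\z|^2+|\nabla\mu|^2$ is subcritical.
\end{proposition}

\begin{proof}
If $t_0>0$, we may start each step from an earlier positive time, and we do so without comment.

\smallskip\noindent\emph{Step 1: magnetization and diffusion.}
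We have $\bm\pi\in L^\infty(L^2)$, and $\mu\in L^\infty(H^1)\subset L^\infty(L^6)$ by \eqref{ell2}. Since $d/4<1$, (L1) shows that $\z$ is bounded on $J\times\Om$. Then so is $\bm\pi$. Applying (L1) again, after a cut-off in time if $t_0>0$, we obtain the assertions on $\z$. By (L2), $\mu\in L^\infty(J;C^\alpha(\overline\Om))$.

Let $x\in\overline\Om$, $\rho\le1$, and let $\phi$ be Lipschitz and vanish outside $B_\rho(x)$. Test \eqref{ell} by $(\mu-\mu(t,x))\phi^2$. Using $\int_\Ga\phi^2\le C\int_\Om(\phi^2+|\phi||\nabla\phi|)$, we find
\[
\int_\Om|\nabla\mu|^2\phi^2\le C\rho^{2\alpha}\|\nabla\phi\|_2^2+C\|\phi\|_2^2 .
\]
A cut-off function $\phi$ gives \eqref{W1} for $|\nabla\mu|^2$. A partition of unity $\sum\phi_i^2=1$ at a small scale $\rho$ gives \eqref{W2}. Hence $1+|\nabla\y|^2+|\dot\z|^2+|\nabla\mu|^2$ is subcritical. So is $W:=1+r+|\nabla\z|^2+W_0$, and $R\le(1+w)^{1-\epsilon}W$.

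\smallskip\noindent\emph{Step 2: integrability of $w$.}
For $a\ge0$ and $n>1$ put
\[
h=h_+(w)\,(T_n(1+w))^a,\qquad H=1+\int_0^wh,\qquad v^2=(T_n(1+w))^a(1+w)^{1-\epsilon}.
\]
This $h$ is admissible in \eqref{ren}. Uniformly in $n$, $H$ is comparable to $(T_n(1+w))^a(1+w)$, and
\[
h\le Cv^2\le CH,\qquad|\nabla v|^2\le Ch\beta|\nabla w|^2,\qquad hR\le CWv^2 .
\]
By \eqref{xi} and \eqref{key}, $h\xi-h'\J{\cdot}\nabla w\le h(CR-c\beta|\nabla w|^2)$. Since $\xi_\Ga\le C$, we obtain
\[
\ddt\int_\Om H+2c\|\nabla v\|_2^2\le C\int_\Om Wv^2+C\int_\Ga v^2\le c\|\nabla v\|_2^2+k(t)\int_\Om H,
\]
where $k\in L^1(J)$ does not depend on $n$. Apply Gronwall's inequality and let $n\to\infty$. For a.a.\ $\tau\in J$, and for $\tau=0$ if $t_0=0$, this shows that $w(\tau)\in L^{a+1}(\Om)$ implies
\[
w\in L^\infty(\tau,T;L^{a+1}),\qquad(1+w)^{(a+1-\epsilon)/2}\in L^2(\tau,T;H^1).
\]
Since $H^1\subset L^4$ and $\epsilon<1/4$, the second inclusion gives $w(t)\in L^{a+3/2}(\Om)$ for a.a.\ $t>\tau$. If $t_0>0$, we iterate over $a=0,\frac12,1,\dots$. If $t_0=0$, we take $\tau=0$ and any $a$. In both cases $w\in L^2(J;H^1)$, and $w\in L^\infty(J;L^a)$ for all $a<\infty$. Since $p<p_0$, it follows that $\J_0\in L^\infty(J;L^p)$, that $R$ is subcritical, and that $w\in\mathcal X$.

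\smallskip\noindent\emph{Step 3: boundedness.}
By \eqref{ren} and \eqref{key}, the functions $v_\pm=\int_0^wh_\pm\in\mathcal X$ solve the problem of Lemma~\ref{L5} with
\[
\bm g_0=h_\pm\J_0,\qquad g_1\le CR,\qquad g_2=h_\pm\xi_\Ga .
\]
For $v_+$ we have $g_2\le C$. So \eqref{cmp} holds for $v_+$, and $w$ is bounded on $J\times\Om$. Then $\xi_\Ga$ is bounded, and \eqref{cmp} holds for $v_-$ as well.

\smallskip\noindent\emph{Step 4: continuity.}
Fix $t_*>0$ and $x_*\in\overline\Om$. Let $v=v_\pm$, and let $\bar v$ be its essential upper limit at $(t_*,x_*)$. For $\tau<t_*$ put $\rho=\sqrt{t_*-\tau}$. Subtract $\bar v$ from \eqref{cmp} and take the essential upper limit as $(t,x)\to(t_*,x_*)$. By \eqref{up} and \eqref{low},
\[
c\rho^{-d}\int_{\Om\cap B_\rho(x_*)}(\bar v-v(\tau))_+\le C\rho^{-d}\int_\Om e^{-c|x-x_*|^2/\rho^2}(v(\tau)-\bar v)_++C\rho^{2\alpha}.
\]
By the definition of $\bar v$ and the boundedness of $v$, the right-hand side tends to zero as $\tau\uparrow t_*$ outside a null set. Hence the mean of $|v(\tau)-\bar v|$ over $\Om\cap B_\rho(x_*)$ tends to zero.

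Now $v_+$ is an increasing and $v_-$ a decreasing bi-Lipschitz function of $w$. So the mean of $w(\tau)$ over this set tends both to the essential upper limit and to the essential lower limit of $w$ at $(t_*,x_*)$. The two limits therefore agree. For regular data and $t_*=0$, \eqref{cmp} with $\tau=0$ shows directly that both equal $w_0(x_*)$. Thus $w$ has a continuous representative.
\end{proof}

From now on we regard all constitutive functions as functions of $Y=(\y,w)$. By \eqref{ass2b} and the proof of Lemma~\ref{L1}, the functions $\theta$, $\lambda$, $\bm b$, $\et$ and $\partial_{\y}\psi$ are $C^3$. By Proposition~\ref{P2}, $Y$ has compact range on $J\times\overline\Om$. After a cut-off away from this range, we may treat these functions as compactly supported on the convex set $\{w\ge0\}$.

\begin{proposition}[Energy balance]\label{P3}
Under \eqref{ass} and \eqref{ass2}, every weak solution satisfies $\dot{\mathcal E}=\mathcal P$ in distributions on $(0,T)$, and $\operatorname{ess\,lim\,inf}_{t\to0}\mathcal E(t)\ge\mathcal E_0$.
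\end{proposition}

\begin{proof}
Put $U=(t,\X,\z,w)$ and $E(\F,U)=\pme+\et-\he(t,\X){\cdot}\F\bm m$. By \eqref{gibbs},
\[
\partial_{\F}E=\bm S,\qquad\partial_{\X}E=-\fm,\qquad\partial_{\z}E=\bm\pi-\bm b/\lambda,\qquad\partial_wE=1/\lambda .
\]
For positive times we may test \eqref{heat} by $1/\lambda$. The terms with $\nabla\lambda$ cancel, and we get
\begin{equation}\label{U}
\langle\dot U,\partial_UE\rangle=\int_\Om\big(r+\bm\pi{\cdot}\dot\z-\fm{\cdot}\dot\X-((\partial_t\he){\circ}\X){\cdot}\F\bm m\big)+\int_\Ga K_\Ga(\theta_{\rm e}-\theta).
\end{equation}

Let $\phi\in C_c^\infty(0,T)$, and let $\delta$ be small and of either sign. By \eqref{int} and $\sigma<1/2$,
\[
\|\F(t+\delta)-\F(t)\|_2^2\le C|\delta|^{2-2\sigma}=o(\delta).
\]
We change first $\F$, using Taylor's formula, and then $U$, using \eqref{chain}. Uniformly for $t$ in the support of $\phi$, this gives
\[
\Big[\int_\Om E\Big]_t^{t+\delta}=\int_\Om\bm S(t){:}\big(\F(t{+}\delta)-\F(t)\big)+o(\delta)+\int_t^{t+\delta}\big\langle\dot U(\tau),\partial_UE(\F(t{+}\delta),U(\tau))\big\rangle\,\dd\tau .
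\]
Multiply by $\phi(t)/\delta$ and integrate. The functions $\delta^{-1}\int_{\tau-\delta}^\tau\phi(t)\,\partial_UE(\F(t{+}\delta),U(\tau))\,\dd t$ are bounded in $L^2(H^1)$ and converge uniformly to $\phi\,\partial_UE$. Hence, with $D_\delta\X=(\X(\cdot+\delta)-\X(\cdot-\delta))/(2\delta)$,
\begin{equation}\label{work}
\lim_{\delta\to0}\int_Q\phi\,\bm S{:}\nabla D_\delta\X=-\int_Q\dot\phi\,E-\int_I\phi\,\langle\dot U,\partial_UE\rangle .
\end{equation}

Now test \eqref{mom} by $\phi D_\delta\X$. For a bounded symmetric bilinear form $\mathfrak b$ on a Hilbert space and a square-integrable function $v$ with values in that space,
\[
\int_I\phi\,\mathfrak b(v,D_\delta v)=\int_I\frac{\phi(t)-\phi(t+\delta)}{2\delta}\,\mathfrak b(v(t),v(t+\delta))\,\dd t\to-\frac12\int_I\dot\phi\,\mathfrak b(v,v).
\]
We use this for $\X$ in $V$ and for $\dot\X$ in $L^2$, and we move $D_\delta$ onto $\phi\bm g$ in the traction term. The limit in \eqref{work} is then also equal to
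\[
\int_I\dot\phi\Big(\frac\varrho2\|\dot\X\|_2^2+\mathscr H(\nabla^2\X)-\int_\Ga\bm g{\cdot}\X\Big)+\int_I\phi\Big(\int_\Om(\bm f+\fm){\cdot}\dot\X-\int_\Ga\dot{\bm g}{\cdot}\X\Big).
\]
Together with \eqref{U} and \eqref{z2}, this gives $-\int_I\dot\phi\,\mathcal E=\int_I\phi\,\mathcal P$.

Finally, use \eqref{ren} with $H=e^{-w}$ and $H=e^{-2w}$. As $t\to0$ outside a null set, both functions converge weakly to their initial values. So $e^{-w(t)}\to e^{-w_0}$ in $L^2(\Om)$, and $w(t)\to w_0$ in measure. The last assertion follows from Fatou's lemma, the weak continuity of $(\X,\dot\X)$ and the continuity of $\z$ in $H^1$.
\end{proof}

For uniqueness we must estimate the difference of two motions in the energy space, although the difference of the stresses cannot be tested by a strain rate. The next lemma does this.

\begin{lemma}[A linear hyperbolic estimate]\label{L6}
Let $\bm u\in L^\infty(V)\cap W^{1,\infty}(0,t_*;L^2)$ solve $\varrho\ddot{\bm u}+\mathcal A\bm u=\ell_0+\ell$ on $[0,t_*]$ with zero initial data. Let $\ell_0\in L^1(L^2)$, and let $\ell\in C((-\infty,t_*];V^*)$ vanish for $t\le0$. Suppose that for each $\delta\in(0,1]$ there is a function $n_\delta\ge0$ with $\int_0^{t_*}n_\delta\le N$ such that
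\begin{equation}\label{inc}
|\langle\ell(t)-\ell(t-\delta),\bm v\rangle|\le n_\delta(t)\big(\delta\|\bm v\|_{W^{2,p_0}}+\delta^{\sigma+\nu}\|\bm v\|_{H^1}\big),\qquad\bm v\in V .
\end{equation}
Then $\sup(\|\bm u\|_V+\|\dot{\bm u}\|_2)\le C(\|\ell_0\|_{L^1(L^2)}+N)$, with $C$ independent of $t_*$.
\end{lemma}

\begin{proof}
By the usual energy estimate and linearity we may assume $\ell_0=0$. Let $\delta=2^{-n}$ with $n\ge0$. Let $\bm u_n$ be the projection of $\bm u$ onto the span $V^{(n)}$ of the eigenfunctions with eigenvalues in $[\delta^{-2},4\delta^{-2})$. On $V^{(n)}$ we have $\frac\delta2\|\bm v\|_V\le\|\bm v\|_2\le\delta\|\bm v\|_V$. By \eqref{int} and \eqref{inc}, for $\bm v\in V^{(n)}$ and $0<\delta'\le\delta$,
\begin{equation}\label{blk}
|\langle\ell(t)-\ell(t-\delta'),\bm v\rangle|\le Cn_{\delta'}(t)\delta^{1+\nu}\|\bm v\|_V\le2Cn_{\delta'}(t)\delta^{\nu}\|\bm v\|_2 .
\end{equation}
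Put $\ell^\delta(t)=\delta^{-1}\int_0^\delta\ell(t-\delta')\,\dd\delta'$. Then $\ell^\delta(0)=0$ and $\dot\ell^\delta=(\ell-\ell(\cdot-\delta))/\delta$. As $V^{(n)}$ has finite dimension,
\[
\ddt\Big(\frac\varrho2\|\dot{\bm u}_n\|_2^2+\frac12\|\bm u_n\|_V^2-\langle\ell^\delta,\bm u_n\rangle\Big)=\langle\ell-\ell^\delta,\dot{\bm u}_n\rangle-\langle\dot\ell^\delta,\bm u_n\rangle .
\]
Integrate in time and write $\ell^\delta(t)=\int_0^t\dot\ell^\delta$. By \eqref{blk}, each term containing $\ell$ is at most $CN\delta^\nu\sup(\|\bm u_n\|_V+\|\dot{\bm u}_n\|_2)$. Hence this supremum is at most $CN2^{-n\nu}$, and we sum over $n$.
\end{proof}

\begin{proposition}[Uniqueness]\label{P4}
Assume \eqref{ass} and \eqref{ass2}, and let $J=[t_0,T]$ be as in Proposition~\ref{P2}. Two weak solutions with the same $(\X,\dot\X,\z,w)$ at $t_0$ coincide on $J$.
\end{proposition}

\begin{proof}
The state $(\X,\dot\X,\z,w)$ is weakly continuous in time. It therefore suffices to prove coincidence on a short interval starting at $t_0$, which we rename $[0,t_*]$. We label the solutions by $i=1,2$ and mark differences by a tilde. Put
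\[
D=\sum_i|\nabla w_i|^2,\qquad W=1+\sum_i\big(|\nabla\y_i|^2+|\dot\z_i|^2+|\nabla\mu_i|^2\big).
\]
By Proposition~\ref{P2}, $D$ is integrable and $W$ is subcritical. Define
\[
\Xi=|\nabla\tilde w|+D^{1/2}|\tilde w|,\qquad
\Upsilon=|\nabla\tilde\y|+|\partial_t\tilde\z|+|\nabla\tilde\mu|+D^{1/2}|\tilde\y|+W^{1/2}|\tilde Y| .
\]
With all norms taken over $[0,t_*]$, let $\cN=\cN_1+\cN_2+\cN_3<\infty$, where
\begin{align*}
\cN_1&=\sup(\|\tilde\z\|_{H^1}+\|\tilde\z\|_\infty)+\|\partial_t\tilde\z\|_{L^2(L^2)}+\|\tilde\mu\|_{L^2(H^1)},\\
\cN_2&=\sup\|\tilde w\|_2+\|\Xi\|_{L^2(L^2)},\\
\cN_3&=\sup(\|\tilde\X\|_V+\|\partial_t\tilde\X\|_2).
\end{align*}
We show that $\cN\le o(1)\cN$, where $o(1)$ now refers to $t_*\to0$. This forces $\cN=0$ for small $t_*$.

We have $\sup(\|\tilde\y\|_\infty+\|\nabla\tilde\y\|_2+\|\tilde Y\|_2)+\|\tilde Y\|_{L^2(H^1)}\le C\cN$. By \eqref{W2}, the integrability of $D$ and the multiplicative trace inequality,
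\begin{equation}\label{small}
\big\||\nabla\tilde\y|+D^{1/2}|\tilde\y|+W^{1/2}|\tilde Y|\big\|_{L^2(L^2)}+\|\tilde Y\|_{L^2(L^2(\Ga))}\le o(1)\cN .
\end{equation}

\smallskip\noindent\emph{Step 1: magnetization and diffusion.}
We have $|\tilde{\bm\pi}|\le C(|\tilde Y|+|\tilde\X|)$ and $|\tilde{\bm M}\nabla\mu_2|\le CW^{1/2}|\tilde Y|$. So \eqref{z3} and \eqref{small} give $\|\tilde\z\|_{\mathcal Z}+\|\tilde\mu\|_{L^2(H^1)}\le o(1)\cN$. By (L1) with $a=6$,
\[
\sup\|\tilde\z\|_\infty\le Ct_*^{1/4}\big(\|\tilde{\bm\pi}\|_{L^2(L^6)}+\|\tilde\mu\|_{L^2(L^6)}\big)\le o(1)\cN .
\]
Hence $\cN_1+\|\Upsilon\|_{L^2(L^2)}\le o(1)\cN$.

\smallskip\noindent\emph{Step 2: the heat equation.}
The flux $\J$ is linear in $\nabla Y$, and $\xi$ is a polynomial of degree two in $(\nabla Y,\dot\z,\nabla\mu)$. Their coefficients are Lipschitz functions of $Y$. Therefore
\begin{equation}\label{diff}
\begin{gathered}
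|\J_i|^2+|\xi_i|\le C(D+W),\qquad|\xi_{\Ga,i}|\le C,\qquad|\tilde\xi_\Ga|\le C|\tilde Y|,\\
|\tilde\J-\bm A_1\nabla\tilde w|\le C(D^{1/2}|\tilde w|+\Upsilon),\qquad|\tilde\xi|\le C(D+W)^{1/2}(\Xi+\Upsilon).
\end{gathered}
\end{equation}
Let $\eta\in(0,1)$. The $w_i$ are continuous and have the same initial value. So there is $\bar w\in C^1(\overline\Om)$, depending on $\eta$, with $|w_i-\bar w|\le\eta$ on $[0,t_*]\times\overline\Om$ for all small $t_*$. The weight
\[
\omega=1+\eta^{-1}\sum_i(w_i-\bar w)^2
\]
satisfies $1\le\omega\le3$ and $|\nabla\omega|\le CD^{1/2}+C_\eta$. Here and below, $c$ and $C$ do not depend on $\eta$. By \eqref{chain},
\[
\ddt\int_\Om\frac\omega2\tilde w^2=\langle\partial_t\tilde w,\omega\tilde w\rangle+\frac1\eta\sum_i\big\langle\dot w_i,(w_i-\bar w)\tilde w^2\big\rangle .
\]
By \eqref{heat}, \eqref{diff} and Young's inequality, the first term on the right is at most
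\[
\int_\Om\big(-2c|\nabla\tilde w|^2+CD\tilde w^2+C_\eta\Upsilon^2\big)+C\int_\Ga|\tilde Y|^2 .
\]
The second term equals
\[
\sum_i\Big(-\frac1\eta\int_\Om\tilde w^2\,\J_i{\cdot}\nabla(w_i-\bar w)+\int_\Om\frac{w_i-\bar w}\eta\big(\xi_i\tilde w^2-2\tilde w\,\J_i{\cdot}\nabla\tilde w\big)+\int_\Ga\frac{w_i-\bar w}\eta\,\xi_{\Ga,i}\tilde w^2\Big).
\]
Since $\J_i{\cdot}\nabla(w_i-\bar w)\ge c|\nabla w_i|^2-C_\eta W$, it is at most
\[
\int_\Om\Big(c|\nabla\tilde w|^2+\Big(C-\frac c\eta\Big)D\tilde w^2+C_\eta\Upsilon^2\Big)+C\int_\Ga\tilde w^2 .
\]
We fix $\eta$ so small that the total coefficient of $D\tilde w^2$ is at most $-1$. Integrating in time and using \eqref{small} and Step~1, we get $\cN_2\le o(1)\cN$.

\smallskip\noindent\emph{Step 3: the momentum equation.}
We apply Lemma~\ref{L6} to $\tilde\X$ with
\[
\ell_0=\tilde\X+\tilde{\bm f}_{\textsc{mag}},\qquad\langle\ell,\bm v\rangle=-\int_\Om\tilde{\bm S}{:}\nabla\bm v .
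\]
We extend $\X_i$ and $Y_i$ to negative times by their common initial values. Clearly $\|\ell_0\|_{L^1(L^2)}\le Ct_*\cN$. It remains to verify \eqref{inc} with $N=o(1)\cN$.

The difference of the Zeeman stresses $(\he{\circ}\X_i)\otimes\bm m_i$ has a time derivative of norm at most $C\cN$ in $L^2(L^2)$, hence at most $o(1)\cN$ in $L^1(L^2)$. So this part of $\ell$ satisfies \eqref{inc}. For $\bm P=\partial_{\F}\psi$ we write $\bm P(Y_i(t))-\bm P(Y_i(t-\delta))=\bm P_i'+\bm P_i''$, where
\[
\bm P_i'=\bm P(\y_i(t),w_i(t{-}\delta))-\bm P(Y_i(t{-}\delta)),\qquad
\bm P_i''=\bm P(Y_i(t))-\bm P(\y_i(t),w_i(t{-}\delta)).
\]

Since $\bm P$ has bounded first and second derivatives,
\[
|\bm P_1'-\bm P_2'|\le C|\tilde\y(t)-\tilde\y(t{-}\delta)|+C\big(\cN+|\tilde w(t{-}\delta)|\big)|\y_2(t)-\y_2(t{-}\delta)| .
\]
By \eqref{int}, $\dot\z_2\in L^6(L^6)$ and $\sigma+\nu\le1/2$, we have
\[
\|\tilde\y(t)-\tilde\y(t{-}\delta)\|_2\le C\delta^{\sigma+\nu}\cN,\qquad\|\y_2(t)-\y_2(t{-}\delta)\|_{p_0}\le C\delta^{\sigma+\nu}.
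\]
As $H^1\subset L^{2p_0/(p_0-2)}$, it follows that
\[
\|\bm P_1'-\bm P_2'\|_2\le C\delta^{\sigma+\nu}\big(\cN+\|\tilde w(t{-}\delta)\|_{H^1}\big).
\]
The last bracket has integral at most $Ct_*^{1/2}\cN$ over $[0,t_*]$, as required.

For $\bm P_i''$ we use the heat equation. Fix $t$ and $\bm v$ with $\|\bm v\|_{W^{2,p_0}}\le1$, and put $\Psi_i(\tau)=\partial_w\bm P(\y_i(t),w_i(\tau)){:}\nabla\bm v$. By \eqref{chain},
\begin{equation}\label{P''}
\int_\Om(\bm P_1''-\bm P_2''){:}\nabla\bm v=\int_{(t-\delta)_+}^t\big(\langle\partial_t\tilde w,\Psi_1\rangle+\langle\dot w_2,\tilde\Psi\rangle\big)\,\dd\tau .
\end{equation}
The function $B=1+|\nabla^2\bm v|+\sum_i|\nabla\y_i(t)|$ is bounded in $L^{p_0}(\Om)$. Since $\bm P\in C^3$,
\begin{gather*}
|\Psi_1|\le C,\qquad|\nabla\Psi_1|\le C(D^{1/2}+B),\qquad|\tilde\Psi|\le C(|\tilde w|+\cN),\\
|\nabla\tilde\Psi|\le C\big(|\nabla\tilde w|+|\nabla\tilde\y(t)|+(|\tilde w|+\cN)(D^{1/2}+B)\big).
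\end{gather*}
Set $a_1(\tau)=\|D+W\|_1^{1/2}\ge c$ and $a_2(\tau)=\|\Xi\|_2+\|\Upsilon\|_2+\cN a_1$. Using $\|\tilde wB\|_2\le C\|\tilde w\|_{H^1}$, we obtain
\[
\|\Psi_1\|_{H^1}\le Ca_1,\qquad\|\tilde\Psi\|_{H^1}+\|(D+W)^{1/2}\tilde\Psi\|_2+\|\tilde Y\|_{H^1}\le Ca_2 .
\]
By \eqref{heat} and \eqref{diff}, the integrand in \eqref{P''} has modulus at most $Ca_1a_2$, independently of $t$ and $\bm v$. This part of $\ell$ thus satisfies \eqref{inc} with $n_\delta(t)=C\delta^{-1}\int_{(t-\delta)_+}^ta_1a_2$, and
\[
\int_0^{t_*}n_\delta\le C\int_0^{t_*}a_1a_2\le C\|a_1\|_{L^2(0,t_*)}\cN=o(1)\cN .
\]
Lemma~\ref{L6} now gives $\cN_3\le o(1)\cN$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (i) follows from Propositions~\ref{P2} and~\ref{P4}. By Proposition~\ref{P3}, $\mathcal E(t)-\int_0^t\mathcal P$ is a.e.\ equal to a constant, which is at least $\mathcal E_0$. Together with \eqref{EI} this proves (ii). The assertions of (iii) on existence, uniqueness, energy and regularity follow from Theorem~\ref{T1}, part (ii), and Propositions~\ref{P2} and~\ref{P4} with $t_0=0$.

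Let now $\min\theta_0>0$, and put $W=1+|\nabla\y|^2+|\dot\z|^2$. Since $w$ is bounded and $r\ge0$, \eqref{lam} and \eqref{j0} give
\[
|\J_0|\le Cw|\nabla\y|,\qquad-\xi_\Ga\le Cw,\qquad-\xi\le C\big(|\nabla w|^2+W^{1/2}|\nabla w|+wW\big).
\]
For $0<\delta\le1$ take $h(w)=-e^{-L_2w}/(w+\delta)$, so that $h'=(L_2+(w+\delta)^{-1})|h|$. For large $L_2$, uniformly in $\delta$,
\[
h\xi-h'\J{\cdot}\nabla w\le CW,\qquad|h\J_0|\le C|\nabla\y|,\qquad h\xi_\Ga\le C .
\]
By Lemma~\ref{L5} with $\tau=0$, the function $\int_1^wh$ is bounded above uniformly in $\delta$. Letting $\delta\to0$, we get $\min w>0$.

We may therefore test \eqref{heat} by $\phi/u$ with smooth $\phi$. Since $\dd s=(\dd w-\bm b{\cdot}\dd\z)/u$ and $\lambda/u=1/\theta$, the chain rule \eqref{chain} gives
\[
\ddt\int_\Om s\phi=\int_\Om\Big(\frac{r\phi}\theta-\bm K\nabla\theta{\cdot}\nabla\frac\phi\theta\Big)+\int_\Ga K_\Ga(\theta_{\rm e}-\theta)\frac\phi\theta .
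\]
This is \eqref{ent}, together with its boundary condition.
\end{proof}

\end{document}
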